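\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BL}{\mathbb{L}_\alpha}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rdp}{\mathbb{R}^d_+}
\newcommand{\mua}{\mu_\alpha}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rb}{\mathfrak{r}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
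\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Riesz transforms of the Hodge-Laguerre operator]
{Riesz Transforms of the Hodge-Laguerre Operator:\\
All Parameters and Sharp Growth in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C10, 42B20, 47D07, 58A14}
\keywords{Riesz transforms, Laguerre polynomials, differential forms,
Hardy inequalities, dimension-free estimates}

\begin{abstract}
Let $\BL$ be the Hodge-Laguerre operator on $\rdp$. Mauceri and Spinelli
proved dimension-free $L^p$ bounds for its Riesz transforms when
$\alpha\in[-1/2,\infty)^d$. We prove dimension-free bounds for
$\alpha\in[\nu,\infty)^d$, for every $\nu>-1$, every $1<p<\infty$ and
forms of every degree $r$. We also determine how the best dimension-free
constant grows with $r$. For $p\ne2$ it is bounded if
$\nu>-\frac12\min\{p,p'\}$, it is of exact order $\log r$ if
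$\nu=-\frac12\min\{p,p'\}$, and otherwise it grows exponentially. For
$\alpha=(\nu,\dots,\nu)$ the exponential rate is the best constant in a
one-dimensional inequality. The strong $L^p$ Hodge decomposition follows
for all $\alpha\in(-1,\infty)^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix $\alpha\in(-1,\infty)^d$ and endow $\rdp$ with the \emph{Laguerre
probability measure}
$$
\mathrm{d}\mua(x)=\prod_{i=1}^d
\frac{x_i^{\alpha_i}\e^{-x_i}}{\Gamma(\alpha_i+1)}\dd x_i .
$$
The derivatives $\delta_i=\sqrt{x_i}\,\partial_{x_i}$ define an exterior
differential $\delta=\sum_i\mathrm{d}x_i\wedge\delta_i$, with adjoint
$\delta^*$ in $L^2(\mua)$. The \emph{Hodge-Laguerre operator} is
$\BL=\delta\delta^*+\delta^*\delta$, and its \emph{Riesz transforms} are
$$
\cR=\delta\,\BL^{-1/2},\qquad \cR^*=\delta^*\,\BL^{-1/2}.
$$
On functions $\BL$ is the Laguerre operator $\cL_\alpha$, whose
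eigenfunctions are the Laguerre polynomials. For $1<p<\infty$ we write
$q=p/(p-1)$, $p_*=\min\{p,q\}$ and $p^*=\max\{p,q\}$.

On functions of one variable the $L^p$ theory is due to B.~Muckenhoupt
\cite{Mu}. Dimension-free bounds were obtained by C.~Guti\'errez,
A.~Incognito and J.~L.~Torrea \cite{GIT} for half-integer $\alpha$, and
by A.~Nowak \cite{No} for $\alpha\in[-1/2,\infty)^d$. B.~Wr\'obel treated
the single transforms $\delta_i\cL_\alpha^{-1/2}$ for all $\alpha$
\cite{W1}. His theorem on vectors of Riesz transforms \cite{W2} again
requires $\alpha_i\ge-1/2$. The operator $\BL$ was introduced by
G.~Mauceri and M.~Spinelli \cite{MS}. Adapting the Bellman function
method of A.~Carbonaro and O.~Dragi\v{c}evi\'c \cite{CD}, they proved
that $\cR$ and $\cR^*$ have dimension-free $L^p$ bounds on $r$-forms for
$\alpha\in[-1/2,\infty)^d$. (The preprint of \cite{MS} states the constant
$24(p^*-1)$. The pointwise comparison of $\delta\omega$ with the gradient
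of $\omega$ carries a factor $\sqrt{r+1}$, so uniformity in $r$ needs a
further argument. We do not use that estimate.)

The condition $\alpha_i\ge-1/2$ says that the curvature term in the
Weitzenb\"ock formula for $\BL$ is nonnegative. Lower bounds on this term
are also the basic hypothesis on complete manifolds \cite{Ba,Li,NV}. If
some $\alpha_i<-1/2$, the curvature is unbounded below. Negative curvature
that is small in the sense of quadratic forms has been treated on
manifolds with volume doubling and Gaussian bounds \cite{Ma,CMO}, in a
restricted range of $p$. Recently Y.~Ouyang, D.~Spector and C.~Stockdale
\cite{OSS} proved a dimension-free weak type $(1,1)$ estimate on $\BR^d$
by means of an obstacle problem. Their method was extended to local
Dirichlet spaces in \cite{CJLL} and to magnetic Schr\"odinger operators in
\cite{Ou2}. It covers $\cR$ on functions for all $\alpha$ when $p\le2$,
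but it requires a semigroup which is contractive on $L^1$.

Our first result (Theorem \ref{t:all}) removes the restriction on
$\alpha$. For every $\nu>-1$, every $p\in(1,\infty)$ and every $r$, the
transforms $\cR$ and $\cR^*$ are bounded on $L^p$ forms of degree $r$,
uniformly in $d$ and in $\alpha\in[\nu,\infty)^d$.

It is then natural to ask whether the bounds are also uniform in the
degree. Let $K_p(r,\nu)$ be the supremum over $d$ of the $L^p$ norm of
$\cR+\cR^*$ on $r$-forms, for $\alpha=(\nu,\dots,\nu)$. Our second result
(Theorems \ref{t:log} and \ref{t:exp}) is that, for $p\neq2$ and
$r\to\infty$,
$$
\begin{cases}
K_p(r,\nu)\asymp 1 & \text{if }\ \nu>-p_*/2,\\
K_p(r,\nu)\asymp \log r & \text{if }\ \nu=-p_*/2,\\
K_p(r,\nu)^{1/r}\to\Theta_p(\nu)>1 & \text{if }\ -1<\nu<-p_*/2,
\end{cases}
$$
where $\Theta_p(\nu)$ is the one-dimensional constant of Definition
\ref{d:theta}. Thus the threshold for uniformity is $-p_*/2$ rather than
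$-1/2$. Between these two values we obtain the two-sided estimate
$$
K_p(r,\nu)\asymp\min\big\{(\nu+p_*/2)^{-1/2},\ \log(r+2)\big\},
$$
with constants depending only on $p$. At the threshold the heat semigroup
is contractive on $L^p$ in all degrees and dimensions, and yet the Riesz
transforms are not uniformly bounded. In the exponential regime we
determine the rate, but not the subexponential factor.

We use two methods. For Theorem \ref{t:all} we add to $\BL$ a potential
that restores $L^1$-contractivity, and apply the obstacle method. The cost
of removing the potential is a positive operator of Hardy type. We bound
it by a vector-valued inequality for the heat semigroup which loses only a
power of $r$ over the norm of the semigroup. For Theorem \ref{t:log} we
prove a bilinear embedding, in which the exact remainder in Hardy's
inequality takes the place of positive curvature.

Sections \ref{s:fun} and \ref{s:forms} collect the facts that we need on
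functions and on forms. In Section \ref{s:main} we state the main results
and deduce the Hodge decomposition. Sections \ref{s:vv} and \ref{s:all}
contain the proof of Theorem \ref{t:all}. The bilinear embedding is proved
in Section \ref{s:bil}, and the lower bounds in Section \ref{s:low}.

\section{Laguerre operators on functions}\label{s:fun}
Throughout, $-1<\nu\le-1/2$, $\alpha\in[\nu,\infty)^d$ and
$$
\cB=\{i:\alpha_i<-1/2\}.
$$
Functions are real valued, and norms refer to $\mua$. The positive
constants $C,c$, and those implicit in $\lesssim$, depend at most on $p$
and $\nu$. They never depend on $d$, $r$ or $\alpha$.

\subsection{The operator $\cL_\alpha$}
The symmetric Markov semigroup $T^\alpha_t=\e^{-t\cL_\alpha}$ is the
tensor product of the one-dimensional semigroups $T_t^{\alpha_i}$. With
$b_t=1-\e^{-t}$ and $z=\sqrt{xy}/\sinh(t/2)$, their transition kernels are
\cite{No}
\begin{equation}\label{kernel}
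T^a_t(x,\mathrm{d}y)=b_t^{-1}(\e^ty/x)^{a/2}\,
\e^{-(y+\e^{-t}x)/b_t}\,I_a(z)\dd y .
\end{equation}
Expanding the Bessel function we find
\begin{equation}\label{mixture}
T_t^af(x)=\BE f(b_t\,\gamma_{a+1+\mathsf n}),
\end{equation}
where $\gamma_s$ is a Gamma variable of shape $s$ and scale one, and
$\mathsf n$ is an independent Poisson variable of mean $x/(\e^t-1)$.

By Stein's maximal theorem \cite{St}, $w\mapsto\sup_t|T_t^\alpha w|$ is
bounded on $L^m$, $1<m\le\infty$, with a constant depending only on $m$.
Hence, for arbitrary times $t_k$ and $1<m<\infty$,
\begin{align}
\Big\|\sum_kT^\alpha_{t_k}f_k\Big\|_m&\le C_m\Big\|\sum_k|f_k|\Big\|_m,
\label{stein1}\\
\Big\|\Big(\sum_k|T^\alpha_{t_k}f_k|^2\Big)^{1/2}\Big\|_m
&\le C_m\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_m.\label{stein2}
\end{align}
The first inequality is dual to the maximal theorem. The second follows
from the first and Jensen's inequality if $m\ge2$, and by duality if $m<2$.

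\begin{lem}\label{l:tv}
For $a>-1$ and $t,u>0$ we have
$\|(T_t^{a+1}-T_t^a)T_u^a\|_{\infty-\infty}\le2\sqrt{t/u}$.
\end{lem}
\begin{proof}
If $\mathsf n$ is Poisson of mean $\lambda$ and $|c_n|\le1$, then
$|\partial_\lambda\BE c_{\mathsf n}|
=|\BE c_{\mathsf n}(\mathsf n-\lambda)|/\lambda\le\lambda^{-1/2}$.
So by \eqref{mixture}, if $|f|\le1$, then $T_u^af$ is a Lipschitz function
of $\sqrt x$ with constant $2/\sqrt u$. Passing from $a$ to $a+1$ in
\eqref{mixture} adds to the argument an independent copy of $b_t\gamma_1$,
and $\BE\sqrt{b_t\gamma_1}\le\sqrt t$.
\end{proof}

\subsection{The operators $\cL_{\alpha,I}$}
We recall some facts from \cite[Section 2]{MS}. For
$I\subset\{1,\dots,d\}$ let
\begin{equation}\label{LI}
\cL_{\alpha,I}=\sum_{i\notin I}\delta_i^*\delta_i
+\sum_{i\in I}\delta_i\delta_i^*=\cL_\alpha+M_I,\qquad
M_I=\sum_{i\in I}\Big(\frac12+\frac{2\alpha_i+1}{4x_i}\Big),
\end{equation}
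where $\delta_i^*=-\delta_i-(\alpha_i+\frac12-x_i)/\sqrt{x_i}$. We use the
self-adjoint realization with the orthonormal eigenbasis
$\ell^{\alpha,I}_k$ obtained by normalizing
$(\prod_{i\in I}\delta_i)L^\alpha_k$. Here $L_k^\alpha$ are the Laguerre
polynomials, $k_i\ge1$ for $i\in I$, and the eigenvalue is $|k|$. The
semigroup $T^{\alpha,I}_t=\e^{-t\cL_{\alpha,I}}$ is the tensor product of
the $T_t^{\alpha_i}$, $i\notin I$, and the $\tilde T_t^{\alpha_i}$,
$i\in I$, where
\begin{equation}\label{tilde}
\tilde T^a_tf=\e^{-t}\sqrt x\;T_t^{a+1}(f/\sqrt x),\qquad
\tilde T_t^a(x,\mathrm{d}y)=\e^{-t/2}\frac{I_{a+1}(z)}{I_a(z)}\,
T^a_t(x,\mathrm{d}y).
\end{equation}
Inequalities between positivity preserving operators will refer to their
kernels. By \cite[Lemma 2]{No} there is $A_\nu\ge1$, with $A_{-1/2}=1$,
such that
\begin{equation}\label{nowak}
0\le\tilde T_t^a\le A_\nu\,\e^{-t/2}\,T_t^a\qquad\forall a\ge\nu .
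\end{equation}

\begin{lem}\label{l:ker}
Let $\nu\le a<-1/2$, and write $x=t\xi^2$, $y=t\zeta^2$.
\begin{itemize}
\item[(i)] $\tilde T^a_t(x,\mathrm{d}y)\le
C\min\{1,\xi\zeta\}\,T^a_t(x,\mathrm{d}y)$.
\item[(ii)] Under the unitary map from $L^2(\mu_a)$ to
$L^2(\BR_+,\mathrm{d}\xi)$ induced by this substitution, $\tilde T_t^a$
has a kernel bounded by
$C\min\{1,\xi\zeta\}^{\nu+3/2}\e^{-(\xi-\zeta)^2}$.
\end{itemize}
\end{lem}
\begin{proof}
Comparing power series gives $I_{a+1}(z)\le zI_a(z)/(2a+2)$. As
$z\le2\xi\zeta$, this and \eqref{nowak} prove (i). By \eqref{kernel} and
\eqref{tilde} the kernel in (ii) is
$$
\frac{t\,\e^{at/2}}{\sinh(t/2)}\sqrt{\xi\zeta}\,I_{a+1}(z)\,
\e^{-\frac t2\coth(t/2)(\xi^2+\zeta^2)}
\le2\sqrt{\xi\zeta}\,I_{a+1}(2\xi\zeta)\,\e^{-\xi^2-\zeta^2}.
$$
Now use $\sqrt s\,I_{a+1}(s)\le C\min\{1,s\}^{a+3/2}\e^s$.
\end{proof}

\begin{lem}\label{l:bridge}
If $\nu\le a<-1/2$, $\tau>0$, $0<\theta<1$ and $0\le f\in L^2(\mu_a)$, then
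$$
\tilde T^a_{\theta\tau}\big(x^{-1}\tilde T^a_{(1-\theta)\tau}f\big)(x)
\le\frac{C}{1-\theta}\Big(1+\frac1{\theta\tau+(1-\theta)x}\Big)\,
\tilde T^a_\tau f(x).
$$
\end{lem}
\begin{proof}
By \eqref{tilde} it suffices to prove this for $T^{a+1}$. Put
$s=\theta\tau$, $t=\tau-s$ and $h=1/(\e^t-1)$. By \eqref{mixture},
$T_t^{a+1}f(y)$ is $\e^{-hy}$ times a nondecreasing function of $y$. By
Chebyshev's inequality for monotone functions, the quotient
$T_s^{a+1}(x^{-1}T_t^{a+1}f)/T_\tau^{a+1}f$ is therefore at most the mean
of $1/y$ for the probability measure proportional to
$\e^{-hy}T_s^{a+1}(x,\mathrm{d}y)$. Since $1+hb_s=b_\tau/b_t$, this measure
is the law of $b\,\gamma_{a+2+\mathsf n}$, where $\mathsf n$ is Poisson of
mean $\lambda$ and
$$
b=b_sb_t/b_\tau,\qquad b\lambda=x\,\e^{-s}(b_t/b_\tau)^2.
$$
The mean of $1/y$ is $b^{-1}\BE(a+1+\mathsf n)^{-1}\le C/(b+b\lambda)$. By
concavity $b_t/b_\tau\ge1-\theta$. Hence
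$b+b\lambda\ge c(1-\theta)(s+(1-\theta)x)$ if $s\le1$, and
$b\ge c(1-\theta)$ if $s>1$.
\end{proof}

\begin{definition}\label{d:theta}
For $a>-1$ let $\Theta_p(a)$ be the least $\theta\ge1$ such that
$$
\big\|\big(|T_t^af|^2+\theta^{-2}|\tilde T_t^ag|^2\big)^{1/2}
\big\|_{L^p(\mu_a)}\le\big\|(f^2+g^2)^{1/2}\big\|_{L^p(\mu_a)}
$$
for all $t>0$ and all $f,g\in L^p(\BR_+,\mu_a)$. Set
$$
\Theta_{p,r}(\alpha)=\max_{\#I\le r}\ \prod_{i\in I}\Theta_p(\alpha_i).
$$
\end{definition}
By duality $\Theta_p=\Theta_q$. By \eqref{nowak}, $\Theta_p(a)\le A_\nu$
for $a\ge\nu$.

A \emph{diagonal semigroup of order $r$} is a semigroup
$\bT_tf=(T_t^{\alpha,J(\iota)}f_\iota)_{\iota\in\cA}$ on
$L^p(\mua;\ell^2(\cA))$, where $\cA$ is a finite set and
$\#J(\iota)\le r$ for all $\iota$.

\begin{prop}\label{p:diag}
A diagonal semigroup of order $r$ satisfies
$|\bT_tf|\le A_\nu^r\,T_t^\alpha|f|$ and
$\|\bT_t\|_{p-p}\le\Theta_{p,r}(\alpha)$.
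\end{prop}
\begin{proof}
The first estimate follows from \eqref{nowak}. By positivity, the
inequality of Definition \ref{d:theta} extends to Hilbert space valued $f$
and $g$. Apply it in the variable $x_i$, taking for $g$ the components
with $i\in J(\iota)$ and for $f$ the others. Composing over $i$, we see
that the operator with components
$\prod_{i\in J(\iota)}\Theta_p(\alpha_i)^{-1}\,T_t^{\alpha,J(\iota)}$ is a
contraction.
\end{proof}

\section{The Hodge-Laguerre operator}\label{s:forms}
\subsection{Differential forms on $\rdp$}
Forms $u=\sum_Iu_I\dd x_I$ need not be homogeneous. We write
$|u|^2=\sum_Iu_I^2$, we let $\delta_i$ act on the coefficients, and we put
$\nabla=(\delta_1,\dots,\delta_d)$. The projection onto the components
with $i\in I$ is denoted by $\Pi_i$. The pointwise inner product is
$\ip\cdot\cdot$ and that of $L^2(\mua)$ is $\ip\cdot\cdot_\alpha$.

A \emph{polynomial form} is a finite linear combination of the forms
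$\ell_k^{\alpha,I}\dd x_I$. These are dense in $L^p$ for $p<\infty$. We
use the following facts from \cite[Section 3]{MS}. The operator $\BL$ acts
as $\cL_{\alpha,I}$ on the $I$-th coefficient. The operator
$D=\delta+\delta^*$ is symmetric, preserves the finite-dimensional
eigenspaces of $\BL$, and satisfies $D^2=\BL$. Hence
$$
\cD=D\,\BL^{-1/2}=\cR+\cR^*,
$$
defined to be zero on constant functions, is self-adjoint, and is
isometric on their orthogonal complement. On $r$-forms
$|\cD\omega|^2=|\cR\omega|^2+|\cR^*\omega|^2$. We write $\BT_t$ and
$\BP_t$ for the heat and Poisson semigroups of $\BL$. On $r$-forms,
Proposition \ref{p:diag} and \eqref{nowak} give
\begin{equation}\label{heat}
\|\BT_t\|_{p-p}\le\min\{\Theta_{p,r}(\alpha),\,A_\nu^r\e^{-rt/2}\}.
\end{equation}

Let $M$, $V$ and $M^+$ multiply the $I$-th coefficient by $M_I$,
$$
V_I=\sum_{i\in I\cap\cB}\frac1{x_i}\qquad\text{and}\qquad
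M_I^+=\frac{\#I}2+\sum_{i\in I\setminus\cB}\frac{2\alpha_i+1}{4x_i},
$$
respectively. Thus $M^+\ge0$ and $M^+-V/4\le M\le M^+$.

We call a form $u$ \emph{tame} if it is locally Lipschitz and
$|u|+|\nabla u|+\sum_ix_i^{-1/2}|\Pi_iu|$ is bounded by a polynomial.
Polynomial forms are tame. For tame forms, the boundary terms at $x_i=0$
in the integrations by parts below are $O(x_i^{\alpha_i+1})$, and
therefore vanish.

\begin{lem}\label{l:weitz}
If $\omega$ is polynomial and $u$ is tame, then
\begin{align}
\ip{\BL\omega}u_\alpha&=\int\big(\ip{\nabla\omega}{\nabla u}
+\ip{M\omega}u\big)\dd\mua,\label{weak}\\
\|Du\|_2^2=\|\BL^{1/2}u\|_2^2&=\int\big(|\nabla u|^2+\ip{Mu}u\big)\dd\mua .
\label{weitz}
\end{align}
\end{lem}
\begin{proof}
Identity \eqref{weak} is \eqref{LI} integrated by parts. Likewise
$\ip{Du}\omega_\alpha=\ip u{D\omega}_\alpha$ for all polynomial $\omega$,
which gives the first equality in \eqref{weitz}. If
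$c_k=\ip{u_I}{\ell_k^{\alpha,I}}_\alpha$, then $\delta_iu_I$ for
$i\notin I$, and $\delta_i^*u_I$ for $i\in I$, have coefficients
$\sqrt{k_i}\,c_k$ in the bases $\ell_k^{\alpha,I\cup i}$ and
$\ell_k^{\alpha,I\setminus i}$. By Parseval's identity
$$
\|\BL^{1/2}u\|_2^2=\sum_I\Big(\sum_{i\notin I}\|\delta_iu_I\|_2^2
+\sum_{i\in I}\|\delta_i^*u_I\|_2^2\Big).
$$
Expand $|\delta_i^*u_I|^2$ and integrate the mixed term by parts.
\end{proof}

\subsection{Hardy's identity and contractivity}
Define
$$
X_i=\delta_i+\frac{\alpha_i}{2\sqrt{x_i}}\,\Pi_i\quad(i\in\cB),\qquad
X_i=\delta_i\quad(i\notin\cB).
$$
\begin{lem}\label{l:hardy}
Let $1<p\le2$ and $\sigma=2/p-1$, so that $1-\sigma^2=4/(pq)$. For tame $u$
\begin{align*}
\int\big((1-\sigma^2)|\nabla u|^2+\ip{Mu}u\big)\dd\mua
&=\int\Big((1-\sigma^2)\sum_i|X_iu|^2+\ip{M^+u}u\Big)\dd\mua\\
&\hspace{-2cm}+\frac1{pq}\sum_{i\in\cB}\int
\Big(\frac{(\alpha_i+p/2)(\alpha_i+q/2)}{x_i}+2|\alpha_i|\Big)
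|\Pi_iu|^2\dd\mua .
\end{align*}
In particular the left hand side is nonnegative if $\nu\ge-p/2$.
\end{lem}
\begin{proof}
If $f\dd x$ is a tame form in one variable, integration by parts gives
$$
\int|\delta f|^2\dd\mu_a=\int\Big(\Big|\delta f+\frac{af}{2\sqrt x}\Big|^2
+\Big(\frac{a^2}{4x}-\frac a2\Big)f^2\Big)\dd\mu_a .
$$
Apply this to $u_I$ for $i\in I\cap\cB$, and use \eqref{LI} and $p+q=pq$.
\end{proof}

The case $p=2$, together with $M\ge-V/4$, gives
\begin{equation}\label{hardy2}
\int\big(|\nabla u|^2+\ip{Vu}u\big)\dd\mua\le C\|\BL^{1/2}u\|_2^2 .
\end{equation}
By density this holds on the whole domain of $\BL^{1/2}$.

We shall often use the pointwise identity
\begin{equation}\label{chain}
\ip{\nabla\omega}{\nabla(w\omega)}=|\nabla u|^2-|\omega|^2|\nabla\sqrt w|^2,
\qquad u=\sqrt w\,\omega,
\end{equation}
where $w$ is a positive function. If $w=|\omega|^{p-2}$ or
$w=|\omega|^{q-2}$, then
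$|\omega||\nabla\sqrt w|=\sigma\big|\nabla|u|\big|$.

\begin{prop}\label{p:contr}
If $\nu\ge-p_*/2$, then $\BT_t$ and $\BP_t$ are contractions on $L^p$
forms. In particular $\Theta_p(a)=1$ for $a\ge-p_*/2$.
\end{prop}
\begin{proof}
By duality and subordination it suffices to consider $\BT_t$ on $L^q$,
$q>2$. If $\omega$ is polynomial, then
$\ip{\BL\omega}{|\omega|^{q-2}\omega}_\alpha\ge0$ by \eqref{weak},
\eqref{chain} and Lemma \ref{l:hardy}. So $\|\BT_t\omega\|_q$ is
nonincreasing. The last assertion is the case $d=1$.
\end{proof}

\section{Riesz-Laguerre transforms and the Hodge decomposition}
\label{s:main}
\subsection{Riesz-Laguerre transforms on $L^p$}
\begin{thm}\label{t:all}
Let $1<p<\infty$ and $\nu>-1$. For all $d$, all $\alpha\in[\nu,\infty)^d$,
all $0\le r\le d$ and all $r$-forms $\omega\in L^p$,
$$
\|\cR\omega\|_p+\|\cR^*\omega\|_p\le
C(p,\nu)\,(r+1)^5\,\Theta_{p,r}(\alpha)\,\|\omega\|_p .
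$$
Since $\Theta_{p,r}(\alpha)\le A_\nu^r$, the norms are bounded
independently of $d$ and $\alpha$.
\end{thm}

\begin{thm}\label{t:log}
Let $1<p<\infty$, $p\ne2$, $-p_*/2\le\nu\le-1/2$, $r\ge0$ and
$$
\kappa=\min\big\{(\nu+p_*/2)^{-1/2},\ \log(r+2)\big\},
$$
where $0^{-1/2}=\infty$. Then
\begin{itemize}
\item[(i)] $\|\cR\omega\|_p+\|\cR^*\omega\|_p\le C(p)\,\kappa\,\|\omega\|_p$
for all $d$, all $\alpha\in[\nu,\infty)^d$ and all $r$-forms
$\omega\in L^p$;
\item[(ii)] $K_p(r,\nu)\ge c(p)\,\kappa$.
\end{itemize}
\end{thm}

\begin{thm}\label{t:exp}
If $1<p<\infty$ and $-1<\nu<-p_*/2$, then
$$
\lim_{r\to\infty}K_p(r,\nu)^{1/r}=\Theta_p(\nu)>1.
$$
\end{thm}

Since $\cD$ is self-adjoint, its $L^q$ norm on $r$-forms is at most the
sum of its $L^p$ norms on forms of degrees $r\pm1$. Moreover
$\Theta_{p,r+1}(\alpha)\le A_\nu\Theta_{p,r}(\alpha)$. Hence it suffices
to prove the upper bounds for $p<2$. For such $p$ the case $r=0$ is
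contained in Proposition \ref{p:obst} below. For $r\ge1$, Theorem
\ref{t:log}(i) rests on the following result, which is proved in Section
\ref{s:bil}.

\begin{thm}[Bilinear embedding]\label{t:bil}
Let $1<p<2$ and $r\ge1$, and let $\nu$, $\alpha$ and $\kappa$ be as in
Theorem \ref{t:log}(i). For every polynomial $r$-form $\omega_0$ and every
polynomial form $\eta_0$
$$
\int_0^\infty\!\!\int_{\rdp}|D\BP_t\omega_0|\,|\partial_t\BP_t\eta_0|
\dd\mua\,t\dd t\le C(p)\,\kappa\,\|\omega_0\|_p\|\eta_0\|_q .
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:log}(i)]
As in \cite{CD,MS}, one checks on each eigenspace of $\BL$ that
$$
\ip{\cD\omega_0}{\eta_0}_\alpha
=-4\int_0^\infty\ip{D\BP_t\omega_0}{\partial_t\BP_t\eta_0}_\alpha\,t\dd t.
$$
The estimate follows from Theorem \ref{t:bil} by duality and density.
\end{proof}

\begin{remark}
The shifted transforms $D(\BL-s)^{-1/2}$ of \cite{MS}, with $r\ge1$ and
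$0\le s\le r/2$, also have dimension-free bounds for every $\nu>-1$.
Indeed, interpolation between \eqref{nowak} and the $L^2$ bound $\e^{-rt}$
gives $\|\BT_t\|_{p-p}\le A_\nu^r\e^{-\beta rt}$, with
$\beta=1-|1/2-1/p|>1/2$. Thus
$\|\BL^{-k}\|_{p-p}\le A_\nu^r(\beta r)^{-k}$, and the binomial series of
$(1-s\BL^{-1})^{-1/2}$ converges, with norm at most $CA_\nu^r$.
\end{remark}

\subsection{The Hodge decomposition in $L^p$}
As in \cite{MS}, let $W^{1,p}(\Lambda^r)$ be the domain of the closure in
$L^p$ of the map $u\mapsto(\delta u,\delta^*u)$ on polynomial $r$-forms.

\begin{cor}
For all $\alpha\in(-1,\infty)^d$, $1<p<\infty$ and $1\le r\le d$,
$$
L^p(\rdp,\mua;\Lambda^r)=\delta W^{1,p}(\Lambda^{r-1})\oplus
\delta^*W^{1,p}(\Lambda^{r+1}).
$$
The summands are closed. For $\alpha\in[\nu,\infty)^d$ the projections are
bounded uniformly in $d$ and $\alpha$, and also uniformly in $r$ if
$\nu>-p_*/2$.
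\end{cor}
\begin{proof}
On polynomial forms $\cR\cR^*$ and $\cR^*\cR$ are complementary
projections. By Theorems \ref{t:all} and \ref{t:log} they extend to $L^p$
with the stated bounds. By \eqref{heat}, $\BL^{-1/2}$ is bounded on $L^p$
forms of degree $r$. So $\omega\mapsto u=\cR^*\BL^{-1/2}\omega$ is bounded
from $L^p$ to $W^{1,p}$, with $\delta u=\cR\cR^*\omega$ and $\delta^*u=0$.
Conversely $\cR\cR^*\delta u=\delta u$ for polynomial $u$, hence for all
$u\in W^{1,p}$. This identifies the range of $\cR\cR^*$. The range of
$\cR^*\cR$ is found in the same way.
\end{proof}

\section{A vector-valued inequality}\label{s:vv}
For a sequence of operators $(B_k)$, denote by $\rb_p(B_k)$ the norm of
$(f_k)\mapsto(B_kf_k)$ on $L^p(\ell^2)$. If $\bT_t$ is a diagonal
semigroup of order $r$, then \eqref{stein2} and Proposition \ref{p:diag}
give
\begin{equation}\label{crude}
\rb_m(\bT_{t_k})\le C_mA_\nu^r,\qquad1<m<\infty,
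\end{equation}
for arbitrary times $t_k$. This suffices for dimension-free bounds. The
sharp exponential rate requires the following improvement.

\begin{prop}\label{p:vv}
If $\bT_t$ is a diagonal semigroup of order $r$ and $s>0$, then
$$
\rb_p\big((\bT_{s2^k})_{k\in\mathbb Z}\big)\le
C(r+1)\,\Theta_{p,r}(\alpha).
$$
\end{prop}

We need two lemmas. The first is a semigroup version of the
Burkholder-Rosenthal inequality \cite{Bu}; its proof imitates Davis's
decomposition.

\begin{lem}\label{l:ros}
If $1<m<\infty$, $(s_k)$ is increasing and $\phi_k\ge0$, then
$$
\Big\|\sum_kT^\alpha_{s_k}\phi_k\Big\|_m\le
C_m\Big(\big\|\sup_k\phi_k\big\|_m
+\Big\|\sum_kT^\alpha_{s_{k+1}}\phi_k\Big\|_m\Big).
$$
\end{lem}
\begin{proof}
Let $0\le w\in L^{m'}$, $w^*=\sup_{t\ge0}T^\alpha_tw$ and
$w_k=\sup_{j\ge k}T^\alpha_{s_j}w$. Then
$w_{k+1}\le T^\alpha_{s_{k+1}}w^*$, so
$T^\alpha_{s_k}w\le(w_k-w_{k+1})+T^\alpha_{s_{k+1}}w^*$. The differences
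$w_k-w_{k+1}$ are nonnegative and their sum is at most $w^*$. Integrate
against $\phi_k$, sum over $k$, and use the maximal theorem.
\end{proof}

\begin{lem}\label{l:avg}
Let $\#J\le r$ and $t,u>0$. There is a positivity preserving operator $E$
with $E\le A_\nu^{2r}T^\alpha_{u+t}$ and $\|E\|_{1-1}\le2r\sqrt{t/u}$ such
that
$$
T_u^\alpha\big(|T_t^{\alpha,J}f|^2\big)\le2T^\alpha_{u+t}(f^2)+2E(f^2)
\qquad\forall f\in L^2.
$$
\end{lem}
\begin{proof}
Let $h=\prod_{i\in J}x_i$, $\alpha'=\alpha+\one_J$ and
$UF=h\,T_t^{\alpha'}(F/h)$. By \eqref{tilde} and Jensen's inequality,
$|T_t^{\alpha,J}f|^2\le U(f^2)$. The adjoint of $U$ with respect to $\mua$
is $T_t^{\alpha'}$. Changing one coordinate at a time and using Lemma
\ref{l:tv}, we get
$\|T^\alpha_uU-T^\alpha_{u+t}\|_{1-1}\le2r\sqrt{t/u}$.

Let $k_1$ and $k_2$ be the kernels of $T^\alpha_uU$ and $T^\alpha_{u+t}$.
For fixed $x$, the nonnegative quadratic form
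$f\mapsto T_u^\alpha(|T_t^{\alpha,J}f|^2)(x)$ is bounded both by
$\int k_1(x,\cdot)f^2$ and by $A_\nu^{2r}\int k_2(x,\cdot)f^2$. Split $f$
according to which of the two weights is smaller. Then the form is bounded
by $2\int\min\{k_1,A_\nu^{2r}k_2\}f^2$. Take for $E$ the operator with
kernel $\min\{|k_1-k_2|,A_\nu^{2r}k_2\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vv}]
The case $p=2$ is trivial, and by duality we may suppose that $p=2m>2$.
Let $N=2^K$, where $K=C_0(r+1)$ and $C_0=C_0(p,\nu)$ is a large integer.
Split the times $s2^k$ into $2K$ sequences $(t_k)$ with $t_{k+1}=N^2t_k$.
It suffices to prove that $\rb_p(\bT_{t_k})\lesssim\Theta_{p,r}(\alpha)$
for each of them. Put $s_k=t_k/N$, so that $s_{k+1}=Nt_k$.

By \eqref{hardy2},
$\|\cL_\alpha^{1/2}g\|_2\lesssim\|\cL_{\alpha,J}^{1/2}g\|_2$. So the
spectral theorem gives
$\rb_2((1-T^\alpha_{s_k})\bT_{t_k})\lesssim N^{-1/2}$. By \eqref{stein2}
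and \eqref{crude}, the same sequence has $\rb_{2p}\lesssim A_\nu^r$. By
interpolation
$$
\rb_p\big((1-T^\alpha_{s_k})\bT_{t_k}\big)\lesssim A_\nu^rN^{-c}\le1
$$
if $C_0$ is large.

It remains to bound $\rb_p(T^\alpha_{s_k}\bT_{t_k})$. Suppose that
$\|\sum_k|f_k|^2\|_m\le1$ and put $\phi_k=|\bT_{t_k}f_k|^2$. Since
$|T^\alpha_{s_k}\bT_{t_k}f_k|^2\le T^\alpha_{s_k}\phi_k$, it suffices to
estimate the two terms in Lemma \ref{l:ros}. For the first, Proposition
\ref{p:diag} and $p\ge2$ give
$$
\big\|\sup_k\phi_k\big\|_m^m\le\sum_k\|\bT_{t_k}f_k\|_p^p
\le\Theta_{p,r}(\alpha)^p\sum_k\|f_k\|_p^p\le\Theta_{p,r}(\alpha)^p .
$$
For the second, apply Lemma \ref{l:avg} to each component $f_{k,\iota}$:
$$
\sum_kT^\alpha_{s_{k+1}}\phi_k\le2\sum_kT^\alpha_{(N+1)t_k}|f_k|^2
+2\sum_{k,\iota}E_{k,\iota}(f_{k,\iota}^2).
$$
The first sum has bounded $L^m$ norm by \eqref{stein1}. The linear map
$(F_{k,\iota})\mapsto\sum E_{k,\iota}F_{k,\iota}$ has norm at most
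$2rN^{-1/2}$ from $L^1(\ell^1)$ to $L^1$. By \eqref{stein1} it has norm at
most $CA_\nu^{2r}$ from $L^{2m}(\ell^1)$ to $L^{2m}$. So its norm from
$L^m(\ell^1)$ to $L^m$ is at most $C(r+1)A_\nu^{2r}N^{-c}\le C$, if $C_0$
is large.
\end{proof}

\section{Proof of the dimension-free estimate}\label{s:all}
In this section $1<p<2$, and all operators act on $r$-forms.

\subsection{A comparison operator}
Let $H=\BL+V/4$, in the sense of quadratic forms. By \eqref{hardy2}, $H$
and $\BL$ have the same form domain, and $H$ has discrete spectrum. The
semigroup $\e^{-tH}$ is obtained from $\BT_t$ by replacing each factor
$\tilde T_t^a$ with $a<-1/2$ by the semigroup $S^a_t$ of the form
$$
\int\Big(|\delta f|^2+\Big(\frac12+\frac{a+1}{2x}\Big)f^2\Big)\dd\mu_a .
$$
Cutting off a tame form at $x=\varepsilon$ costs energy
$O(\varepsilon^{a+1})$, so $C_c^\infty(\BR_+)$ is a form core. Hence
$S_t^a$ is the Laguerre semigroup with a Dirichlet condition at the origin
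and a nonnegative potential. By the standard domination theorems
\cite[Chapters 2 and 4]{Ou1}, $0\le S_t^a\le T_t^a$ and
$S_t^a\le\tilde T_t^a$. Therefore
\begin{equation}\label{domH}
|\e^{-tH}\omega|\le T_t^\alpha|\omega|,\qquad
0\le\e^{-tH}\le\BT_t\ \text{ on each coefficient}.
\end{equation}

The next proof is a vector-valued version of the obstacle argument of
\cite{OSS}; see also \cite{CJLL,Ou2}.

\begin{prop}\label{p:obst}
For every $\omega$ in the domain of $H^{1/2}$ we have
$\|D\omega\|_p\le C(p)\|H^{1/2}\omega\|_p$.
\end{prop}
\begin{proof}
Let $Q=(H+\varepsilon)^{1/2}$. Then $DQ^{-1}$ is a contraction on $L^2$.
By \eqref{domH} and subordination, $\e^{-tQ}$ is a contraction on $L^1$.
Given a form $f\in L^2$ and $\lambda>0$, let $u$ minimize the coercive
convex functional
$$
\tfrac12\|Q^{1/2}u\|_2^2+\lambda\|u\|_1-\ip fu_\alpha .
$$
As $\|\cdot\|_1$ is continuous on $L^2$, the sum rule for subdifferentials
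shows that $u$ is in the domain of $Q$ and that $f=Qu+g$, where
$|g|\le\lambda$, and $g=\lambda u/|u|$ on $\Omega=\{u\ne0\}$.

Let $h=g/|g|$, with $h=0$ where $g=0$. Then
$\ip{u-\e^{-tQ}u}h_\alpha\ge\|u\|_1-\|\e^{-tQ}u\|_1\ge0$. Hence
$\ip{Qu}h_\alpha\ge0$, and
$$
\lambda\mua(\Omega)\le\|g\|_1\le\ip fh_\alpha\le\|f\|_1 .
$$
By \eqref{hardy2}, $u\in W^{1,2}_{\rm loc}$, so $Du=0$ almost everywhere
outside $\Omega$. There $DQ^{-1}f=DQ^{-1}g$, and consequently
$$
\mua\{|DQ^{-1}f|>\lambda\}\le\mua(\Omega)+\lambda^{-2}\|g\|_2^2
\le2\|f\|_1/\lambda .
$$
Apply the Marcinkiewicz theorem, take $f=Q\omega$ and let
$\varepsilon\to0$.
\end{proof}

\begin{remark}
If $\alpha\in[-1/2,\infty)^d$, then $H=\BL$. In this case the proof shows
that $\cD$ is of weak type $(1,1)$ with constant $2$ in every degree. By
interpolation and duality its $L^p$ norm is at most an absolute constant
times $p^*-1$.
\end{remark}

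\begin{lem}\label{l:comp}
Let $r\ge1$ and $P=H^{1/2}\BL^{-1/2}-1$. For every polynomial $r$-form
$\omega$
$$
|(P\omega)_I|\le C\sum_{i\in I\cap\cB}\int_0^\infty
\big(1+(\tau x_i)^{-1/2}\big)\,T_\tau^{\alpha,I}|\omega_I|\dd\tau .
$$
\end{lem}
\begin{proof}
We work on the $I$-th coefficient. If $\cL_{\alpha,I}f=af$ and $Hg=bg$,
then $(b-a)\ip fg_\alpha=\frac14\ip{V_If}g_\alpha$. So
$\ip{Pf}g_\alpha=\frac14\ip{V_If}g_\alpha/(a+\sqrt{ab})$. We have
$$
\frac1{a+\sqrt{ab}}=\frac1\pi\int_0^1\sqrt{\frac{1-\theta}\theta}\,
\frac{\mathrm{d}\theta}{(1-\theta)a+\theta b}.
$$
Hence, for finite sums $f$ and $g$ of such eigenfunctions,
$$
\ip{Pf}g_\alpha=\frac1{4\pi}\int_0^\infty\!\!\int_0^1
\sqrt{\frac{1-\theta}\theta}\,
\ip{V_IT^{\alpha,I}_{(1-\theta)\tau}f}{\e^{-\theta\tau H}g}_\alpha
\dd\theta\dd\tau .
$$
By \eqref{domH}, the last inner product is at most
$\ip{T^{\alpha,I}_{\theta\tau}V_IT^{\alpha,I}_{(1-\theta)\tau}|f|}{|g|}_\alpha$
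in absolute value. Apply Lemma \ref{l:bridge} to each term $1/x_i$ of
$V_I$, and use
$$
\frac1\pi\int_0^1\Big(1+\frac1{\theta\tau+(1-\theta)x}\Big)
\frac{\mathrm{d}\theta}{\sqrt{\theta(1-\theta)}}=1+(\tau x)^{-1/2}.
$$
With $f=\omega_I$ we obtain $|\ip{Pf}g_\alpha|\le\ip F{|g|}_\alpha$, where
$F$ is the right hand side in the statement. By \eqref{hardy2},
$F\in L^2$. So the inequality extends to all $g\in L^2$, and $|Pf|\le F$.
\end{proof}

\subsection{A Hardy inequality in $L^p$}
\begin{prop}\label{p:hardyp}
Let $r\ge1$, let $\cA$ be a family of sets of cardinality $r$, and choose
$i(I)\in I\cap\cB$ for each $I\in\cA$. Then the operator
$$
(\cH\omega)_I=\int_0^\infty(t/x_{i(I)})^{1/2}\,T_t^{\alpha,I}\omega_I\,
\frac{\mathrm{d}t}t,\qquad I\in\cA,
$$
has norm at most $Cr^4\,\Theta_{p,r}(\alpha)$ on $L^p(\mua;\ell^2(\cA))$.
\end{prop}
\begin{proof}
In the kernel of the $I$-th integrand write $x_{i(I)}=t\xi^2$ and
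$y_{i(I)}=t\zeta^2$. Let $\Omega_0=\emptyset$ and
$$
\Omega_j=\{(\xi,\zeta)\in[2^{-j},2^j]^2:\ |\xi-\zeta|\le j\},\qquad j\ge1.
$$
Let $B_{t,j}$ be the operator obtained by restricting these kernels to
$\Omega_j\setminus\Omega_{j-1}$, and put
$\cH_j=\int_0^\infty B_{t,j}\dd t/t$. Then $\cH=\sum_j\cH_j$.

Let $E_t$ multiply the $I$-th component by the indicator of
$\{4^{-j}\le x_{i(I)}/t\le4^j\}$. Then $B_{t,j}=E_tB_{t,j}E_t$, and
$\sum_k|E_{s2^k}\omega|^2\le(4j+1)|\omega|^2$. Since
$$
\ip{\cH_j\omega}\eta_\alpha=\int_1^2\sum_k
\ip{B_{s2^k,j}E_{s2^k}\omega}{E_{s2^k}\eta}_\alpha\frac{\mathrm{d}s}s,
$$
it follows that $\|\cH_j\|_{p-p}\le(4j+1)\sup_s\rb_p(B_{s2^k,j})$.

On $\Omega_j$ we have $\min\{\xi^{-1},\zeta\}\le j+1$. So Lemma
\ref{l:ker}(i) gives $0\le B_{t,j}\le Cj\,\bT_t$, where $\bT_t$ is the
diagonal semigroup with $J(I)=I\setminus\{i(I)\}$. By Proposition
\ref{p:vv}, and by \eqref{crude} with $m=(1+p)/2$,
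$$
\rb_p(B_{s2^k,j})\lesssim j\,r\,\Theta_{p,r}(\alpha),\qquad
\rb_m(B_{s2^k,j})\lesssim jA_\nu^r .
$$
Next let
$k(\xi,\zeta)=\xi^{-1}\min\{1,\xi\zeta\}^{\nu+3/2}\e^{-(\xi-\zeta)^2}$.
For $0<c<\nu+1$
$$
\iint k(\xi,\zeta)^2\big(\xi+\xi^{-1}+\zeta+\zeta^{-1}
+2^{|\xi-\zeta|}\big)^{2c}\dd\xi\dd\zeta<\infty .
$$
Thus the restriction of $k$ to the complement of $\Omega_{j-1}$ has
Hilbert-Schmidt norm $O(2^{-cj})$. The factors of $T_t^{\alpha,I}$ in the
other variables are contractions on $L^2$. So Lemma \ref{l:ker}(ii) gives
$\rb_2(B_{s2^k,j})\lesssim2^{-cj}$. Interpolating between $m$ and $2$, we
conclude that, with a smaller $c$,
$$
\|\cH_j\|_{p-p}\lesssim j^2\min\{r\,\Theta_{p,r}(\alpha),\ A_\nu^r2^{-cj}\}.
$$
Sum over $j$, using the first bound for $j\le Cr$ and the second for
$j>Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
If $r=0$, then $H=\BL$ and Proposition \ref{p:obst} applies. If $r\ge1$,
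that proposition gives $\|\cD\omega\|_p\lesssim\|\omega\|_p+\|P\omega\|_p$.
By Lemma \ref{l:comp}, $P$ is dominated on each coefficient by a constant
times the sum of $r\BL^{-1}$ and $r$ operators of the type $\cH$. In the
$n$-th of these, $i(I)$ is the $n$-th element of $I\cap\cB$, and $\cA$
consists of the sets for which this element exists. Integrating
\eqref{heat} gives $\|\BL^{-1}\|_{p-p}\lesssim\Theta_{p,r}(\alpha)$.
Proposition \ref{p:hardyp} completes the proof.
\end{proof}

\section{Proof of the Bilinear Embedding Theorem}\label{s:bil}
In this section $1<p<2$, $\sigma=2/p-1$, $\epsilon=\nu+p/2\ge0$ and
$r\ge1$. Thus $\kappa\ge1$. \emph{Implicit constants depend only on $p$.}
We normalize $\|\omega_0\|_p=\|\eta_0\|_q=1$ and put
$$
\omega=1+\BP_t\omega_0,\qquad\eta=\BP_t\eta_0,\qquad
v=|\omega|^{p/2-1}\omega,\qquad\rho=|v|,\qquad n=\omega/|\omega| .
$$
Adding the constant $0$-form $1$ ensures that $|\omega|\ge1$, and does not
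change $D\omega$. We write $\onab=(\nabla,\partial_t)$, and $\iint$ for the
integral over $\rdp\times\BR_+$ with respect to $\mathrm{d}\mua\dd t$.

Both $\omega$ and $\eta$ solve $\partial_t^2\phi=\BL\phi$. By \eqref{weak}
and an integration by parts in $t$,
\begin{equation}\label{green}
\iint\big(\ip{\onab\phi}{\onab u}+\ip{M\phi}u\big)\,t
=-\iint\ip{\partial_t\phi}u,\qquad\phi=\omega,\eta .
\end{equation}
This holds whenever $u$ is locally Lipschitz, tame uniformly in $t$, and
$|\partial_tu|$ is bounded by a polynomial in $x$. All test forms below
have these properties. Moreover, their derivatives are bounded by
$\e^{-t}$ times a polynomial, so the energy integrals below are finite.

\subsection{Energy estimates}
Define
$$
e_0=|\partial_tv|^2+\sum_i|X_iv|^2+\rho^2|\onab n|^2+\ip{M^+v}v
+\epsilon\ip{Vv}v .
$$
\begin{lem}\label{l:energy}
We have $\iint e_0\,t\lesssim1$.
\end{lem}
\begin{proof}
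Take $\phi=\omega$ and $u=|\omega|^{p-2}\omega$ in \eqref{green}. The
right hand side is at most $\|1+\omega_0\|_p^p/p$. By \eqref{chain},
$$
\ip{\onab\omega}{\onab u}=|\onab v|^2-\sigma^2|\onab\rho|^2
=(1-\sigma^2)|\onab v|^2+\sigma^2\rho^2|\onab n|^2 .
$$
Apply Lemma \ref{l:hardy} to $v$, noting that $\alpha_i+q/2\ge(q-p)/2$.
\end{proof}

The next lemma is the source of the logarithm.

\begin{lem}\label{l:log}
For $0<s<1$ we have $\iint\ip{(t^2V)^sv}v\,t^{-1}\le C(p,s)\,\kappa^{2s}$.
\end{lem}
\begin{proof}
Only the sets $I$ that meet $\cB$ contribute. Put
$\tau_I=t\sqrt{V_I}/\kappa$. We claim that
\begin{equation}\label{claim}
\sum_I\iint\frac{\tau_I^2}{\log^2(\e+\tau_I)}\,v_I^2\,t^{-1}\lesssim1 .
\end{equation}
If $\kappa=\epsilon^{-1/2}$, this is immediate from Lemma \ref{l:energy}.
Suppose that $\kappa=\log(r+2)$.

For $g\in W^{1,2}(\BR^2_y\times\BR^2_z)$ we have
\begin{equation}\label{four}
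\int\frac{g^2}{|y|^2\log^2(\e+|z|^2/|y|^2)}\dd y\dd z
\lesssim\int|\operatorname{grad}g|^2\dd y\dd z .
\end{equation}
Indeed, Hardy's inequality in $\BR^4$ controls $\int g^2/(|y|^2+|z|^2)$,
and so the region $|y|\ge|z|$. For $|y|<|z|$ use Leray's inequality in the
disc $\{|y|<R\}$,
$$
\int\frac{h^2}{|y|^2\log^2(\e R/|y|)}\dd y
\le4\int|\operatorname{grad}h|^2\dd y,\qquad h\in W_0^{1,2},
$$
with $R=2|z|$ and $h=g\min\{1,2-|y|/|z|\}$. The term coming from the
cutoff is again controlled by Hardy's inequality.

Fix $i\in I\cap\cB$ and freeze the other space variables. Let
$G=x_i^{\alpha_i/2}v_I$ and $g=\e^{-x_i/2}G$. Then
$X_iv$ has $I$-th coefficient $x_i^{-\alpha_i/2}\delta_iG$, and an
integration by parts gives
$$
\int|\delta_ig|^2\dd x_i\le\int\big(|\delta_iG|^2+\tfrac12G^2\big)
\e^{-x_i}\dd x_i .
$$
Regard $g$ as a function on $\BR^2\times\BR^2$ through $x_i=|y|^2$ and
$\sqrt r\,t=|z|$. It is locally Lipschitz off two planes of codimension
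two, and it is square integrable together with its gradient. So it belongs
to $W^{1,2}$, and \eqref{four} yields
$$
\iint\frac{v_I^2\,t}{x_i\log^2(\e+rt^2/x_i)}\lesssim
\iint\big(|(X_iv)_I|^2+v_I^2+r^{-1}|\partial_tv_I|^2\big)\,t .
$$
Sum over $i\in I\cap\cB$ and over $I$. Since $1/x_i\le V_I$ and
$r\le2M_I^+$, we get
$$
\sum_I\iint\frac{V_I\,v_I^2\,t}{\log^2(\e+rt^2V_I)}
\lesssim\iint e_0\,t\lesssim1.
$$
As $\log(\e+r\kappa^2\tau^2)\lesssim\kappa\log(\e+\tau)$, this proves
\eqref{claim}.

Finally, for functions of one variable,
$$
\int_0^\infty\tau^{2s}f^2\,\frac{\mathrm{d}\tau}\tau\le C_s\int_0^\infty
\Big(\frac{f^2}{\log^2(\e+\tau)}+|f'|^2\Big)\tau\dd\tau .
$$
This is clear for the part $\tau\ge1$. For the rest use
$|f(\tau)-f(\tau')|^2\le\log(2/\tau)\int|f'(u)|^2u\dd u$ for
$\tau<1<\tau'<2$. Apply the inequality for fixed $x$ to $v_I$ as a
function of $\tau_I$. Then integrate in $x$, sum over $I$, and use
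\eqref{claim} and Lemma \ref{l:energy}.
\end{proof}

\subsection{Localization}
For $\lambda\ge1$ define
$$
\Phi=(1+t^2V/\lambda)^{-1},\qquad\chi=\chi_\lambda=|\Phi n|,\qquad
e_\lambda=e_0+\ip{\Phi Vv}v .
$$
Note that $|\omega|^{-1}\le\chi\le1$. From $|\nabla V_I|\le V_I^{3/2}$ we
get $|\onab\Phi_I|^2\le5\Phi_IV_I$. In particular $\Phi\omega$ and
$\Phi^2\omega$ are tame uniformly in $t$. Since
$t^2\Phi V\le\lambda^{1-s}(t^2V)^s$, Lemmas \ref{l:energy} and \ref{l:log}
give
\begin{equation}\label{elambda}
\iint e_\lambda\,t\le C(p,s)\,\lambda^{1-s}\kappa^{2s},\qquad0<s<1 .
\end{equation}

\begin{lem}\label{l:loc}
The following pointwise estimate holds:
\begin{equation}\label{point}
\rho^2\big(|\onab\chi|^2+|\onab(\Phi^2n)|^2\big)
+\chi^2\big(\ip{Vv}v+|\onab v|^2\big)\lesssim e_\lambda .
\end{equation}
Moreover
\begin{equation}\label{dirac}
\iint\chi^2|\omega|^{p-2}|D\omega|^2\,t\lesssim\iint e_\lambda\,t .
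\end{equation}
\end{lem}
\begin{proof}
The first two terms in \eqref{point} are controlled by the bound on
$\onab\Phi_I$. For $i\in\cB$ put $\theta_i=|\Pi_in|^2$. The component of
$X_iv$ orthogonal to $n$ is
$\rho\,\delta_in+\frac{\alpha_i}{2\sqrt{x_i}}\rho\,(\Pi_in-\theta_in)$,
and $|\Pi_in-\theta_in|^2=\theta_i(1-\theta_i)$. As $|\alpha_i|\ge1/2$,
$$
\rho^2\sum_{i\in\cB}\frac{\theta_i(1-\theta_i)}{x_i}\lesssim e_0 .
$$
Since $V_J\le V_I+V_{J\setminus I}$ and $\Phi_I\le1$, it follows that
$$
\chi^2\ip{Vv}v=\rho^2\sum_{I,J}n_I^2n_J^2\,\Phi_I^2V_J
\le\ip{\Phi Vv}v+\rho^2\sum_{i\in\cB}\frac{\theta_i(1-\theta_i)}{x_i}
\lesssim e_\lambda .
$$
Also $|\onab v|^2\lesssim e_0+\ip{Vv}v$, by the definition of $X_i$. This
proves \eqref{point}.

Let $h=\chi\rho^{-\sigma}$, so that $h\omega=\chi v$ and
$h^2=\chi^2|\omega|^{p-2}$. Then
$$
hD\omega=D(\chi v)-\delta h\wedge\omega+\iota_{\delta h}\,\omega,
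$$
where $\iota$ denotes interior multiplication. Each of the last two terms
has length at most
$|\delta h||\omega|\le\rho|\nabla\chi|+\chi|\nabla\rho|$. By \eqref{weitz},
$$
\|D(\chi v)\|_2^2\le\int\big(|\nabla(\chi v)|^2+\ip{M^+v}v\big)\dd\mua.
$$
So \eqref{dirac} follows from \eqref{point}.
\end{proof}

\subsection{Bellman function}
We now turn to $\eta$. The function $B$ in the next proof is a variant of
the mixed term of the Nazarov-Treil Bellman function \cite{NT} used in
\cite{CD,MS}.

\begin{lem}\label{l:bell}
We have
$\iint\chi_1^{2\sigma}|\omega|^{2-p}|\partial_t\eta|^2\,t\lesssim\kappa$.
\end{lem}
\begin{proof}
Take $\lambda=1$. By \eqref{elambda} with $s=1/2$,
$\iint e_1t\lesssim\kappa$. Put
$$
Z=\chi^2\rho^2=|\omega|^{p-2}|\Phi\omega|^2,\qquad
B(Z,\eta)=\int_0^{|\eta|}\max\{Z^\sigma,s^{q-2}\}\,s\dd s .
$$
Then $0\le B\le Z+|\eta|^q$, $\partial_\eta B=W\eta$ and
$\partial_ZB=\sigma\psi/2$, where
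$$
W=\max\{Z^\sigma,|\eta|^{q-2}\},\qquad\psi=\min\{1,|\eta|^2Z^{-2/q}\}.
$$
Let $u=\sqrt W\eta$, $S=\{|\eta|^q<Z\}$ and
$$
Y=\iint\big(|\partial_tu|^2+\one_S|\onab u|^2\big)\,t<\infty .
$$
On $S$ we have $\psi=|u|^2/Z$ and
$|\eta||\onab\sqrt W|\le|\onab\sqrt Z|\lesssim\sqrt{e_1}$, by
\eqref{point}. Almost everywhere outside $S$ we have $\onab\psi=0$ and
$|\eta|\onab\sqrt W=\sigma\onab|u|$. Consequently
\begin{equation}\label{psi}
W|\partial_t\eta|^2\lesssim|\partial_tu|^2+e_1,\qquad
\sqrt Z\,|\onab\psi|\lesssim\one_S|\onab u|+\sqrt{e_1}.
\end{equation}
As $W\ge Z^\sigma=\chi^{2\sigma}|\omega|^{2-p}$, it suffices to show that
$Y\lesssim\kappa$.

By \eqref{chain},
$$
\ip{\onab\eta}{\onab(W\eta)}\ge(1-\sigma^2)|\onab u|^2
+\sigma^2\one_S|\onab u|^2-Ce_1 .
$$
Use \eqref{green} with $\phi=\eta$ and test form $W\eta$, and apply Lemma
\ref{l:hardy} to $u$. Since
$\ip{\partial_t\eta}{W\eta}=\partial_tB-\frac\sigma2\psi\,\partial_tZ$, and
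$B$ has bounded integral at $t=0$, we obtain
\begin{equation}\label{Y}
cY\le C\kappa+\frac\sigma2\iint\psi\,\partial_tZ .
\end{equation}

Put $a=|\omega|$ and $f=2\Phi^2n+(p-2)\chi^2n$. The gradient of $Z$ with
respect to $\omega$ is $a^{p-1}f$, and $\Phi$ decreases in $t$. So
$\partial_tZ\le\ip{\partial_t\omega}{a^{p-1}f}$. With
$\beta=\psi a^{p-1}$, identity \eqref{green} for $\omega$ gives
$$
\iint\psi\,\partial_tZ\le-\iint\big(\ip{\onab\omega}{\onab(\beta f)}
+\ip{M\omega}{\beta f}\big)\,t .
$$
Since $|M_I|\le M_I^++V_I$, \eqref{point} shows that
$$
|\ip{M\omega}{\beta f}|\le2|\ip{M\Phi^2v}v|+\chi^2|\ip{Mv}v|\lesssim e_1.
$$
Let a prime denote any component of $\onab$. We have $\omega=an$ and
$\ip nf=p\chi^2$, whence
$$
\ip{\omega'}{(\beta f)'}=\beta'\big(p\chi^2a'+a\ip{n'}f\big)
+\beta\big(2p\chi\chi'a'-a'\ip{n'}f+a\ip{n'}{f'}\big).
$$
Now $|f|\le3\chi$ and, by \eqref{point},
\begin{gather*}
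\chi a^{p/2-1}|\onab a|+a^{p/2}\big(|\onab n|+|\onab\chi|+|\onab f|\big)
\lesssim\sqrt{e_1},\\
\chi a^{1-p/2}|\onab\beta|\lesssim\sqrt Z\,|\onab\psi|+\sqrt{e_1}.
\end{gather*}
Sum over the components of $\onab$ with the Cauchy-Schwarz inequality, and
use \eqref{psi}. This gives
$|\ip{\onab\omega}{\onab(\beta f)}|\lesssim e_1+\sqrt{e_1}\,\one_S|\onab u|$.
So \eqref{Y} yields $Y\lesssim\kappa+\sqrt{\kappa Y}$, and therefore
$Y\lesssim\kappa$.
\end{proof}

\begin{lem}\label{l:q}
We have $\iint|t\partial_t\eta|^q\,t^{-1}\lesssim1$.
\end{lem}
\begin{proof}
Let $u=|\eta|^{q/2-1}\eta$. Testing \eqref{green} with $|\eta|^{q-2}\eta$,
and using \eqref{chain} and Lemma \ref{l:hardy}, we get
$\iint|\partial_tu|^2t\lesssim1$. For $0<h<1$,
$$
|\eta(t+ht)-\eta(t)|^q\lesssim|u(t+ht)-u(t)|^2
\le\int_t^{2t}|\partial_su|^2s\dd s .
$$
So $\iint|\eta(t+ht)-\eta(t)|^q\,t^{-1}\lesssim1$. By Proposition
\ref{p:contr} and the subordination formula,
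$\|t\partial_t\BP_t\|_{q-q}\lesssim1$. Hence
$\|\eta''(s)\|_q\lesssim t^{-1}\|\eta'(t/2)\|_q$ for $s\ge t$, where the
primes now denote derivatives in time. Taylor's formula gives
$$
\|t\eta'(t)\|_q\le h^{-1}\|\eta(t+ht)-\eta(t)\|_q
+Ch\,\|\tfrac t2\eta'(\tfrac t2)\|_q .
$$
Take norms in $L^q(\mathrm{d}t/t)$, and choose $h$ so small that the last
term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bil}]
Let $G=\{\chi_1\ge1/2\}$. By the Cauchy-Schwarz inequality, \eqref{dirac},
\eqref{elambda} and Lemma \ref{l:bell},
$$
\iint_G|D\omega||\partial_t\eta|\,t\le
\Big(\iint_G|\omega|^{p-2}|D\omega|^2t\Big)^{1/2}
\Big(\iint_G|\omega|^{2-p}|\partial_t\eta|^2t\Big)^{1/2}\lesssim\kappa .
$$
To treat the complement, set
$$
\mathrm{d}\mathfrak m=|\omega|^p\dd\mua\dd t/t,\qquad
\Xi=t^2|D\omega|^2/|\omega|^2 .
$$
By H\"older's inequality and Lemma \ref{l:q}, it suffices to prove that
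$\int_{G^c}\Xi^{p/2}\dd\mathfrak m\lesssim\kappa^p$.

Since $\lambda(1-\Phi^2)\le2t^2\Phi V$, estimates \eqref{dirac} and
\eqref{elambda} give
\begin{equation}\label{trunc}
\int\min\{\Xi,\lambda\}\dd\mathfrak m\le
\int\big(\chi_\lambda^2\,\Xi+(1-\chi_\lambda^2)\lambda\big)\dd\mathfrak m
\le C(p,s)\,\lambda^{1-s}\kappa^{2s}.
\end{equation}
The second inequality, with $\lambda=1$ and $s=1/2$, shows that
$\mathfrak m(G^c)\lesssim\kappa\le\kappa^p$. Moreover
$$
\Xi^{p/2}\le1+\int_1^\infty\min\{\Xi,\lambda\}\,\lambda^{p/2-2}\dd\lambda .
$$
Integrate this over $G^c$. Use \eqref{trunc} with $s=1/2$ for
$\lambda\le\kappa^2$, and with a fixed $s\in(p/2,1)$ for
$\lambda>\kappa^2$. Both ranges contribute $O(\kappa^p)$.
\end{proof}

\section{Lower bounds}\label{s:low}
In this section $\alpha=(\nu,\dots,\nu)$. We first construct a function of
one variable that nearly saturates Hardy's inequality. Let $1<p<2$ and
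$\nu<-1/2$. Fix a nonzero $0\le\zeta\in C_c^\infty((-2,-1))$, and for
$L\ge1$ put
$$
\phi(x)=x^{-\nu/p}\,\zeta(L^{-1}\log x)^4,\qquad m=\int\phi^p\dd\mu_\nu .
$$
Then $\phi^p\dd\mu_\nu=\zeta^{4p}\e^{-x}\dd x/\Gamma(\nu+1)$. So
$m\le C\e^{-L}$ and $\int x^{-1}\phi^p\dd\mu_\nu\asymp L$. The form
$u=\phi^{p/2}\dd x$ satisfies $\int|X_1u|^2\dd\mu_\nu\le C/L$. By
\eqref{chain} and Lemma \ref{l:hardy},
\begin{equation}\label{test}
\int\phi^{p-1}\,\delta_1\delta_1^*\phi\dd\mu_\nu
=\frac{(\nu+p/2)(\nu+q/2)}{pq}\int\frac{\phi^p}x\dd\mu_\nu+O(1/L).
\end{equation}
If $\nu\ge-p/2$, all these constants depend only on $p$.

\begin{proof}[Proof of Theorem \ref{t:log}(ii)]
The $L^2$ norm of $\cD$ on $r$-forms is one. Interpolation and part (i)
for the exponent $q$ give $K_p(r,\nu)\ge c/\kappa$. So we may assume that
$\kappa$ exceeds a large constant depending on $p$; then $\nu<-1/2$. We
shall bound $\cR^*$ from below for $p<2$. By duality this bounds $\cR$
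from below for $p>2$, in one degree less.

Take $d=r$, $L=\frac14\min\{(\nu+p/2)^{-1/2},\log r\}$ and
$$
\omega=m^{-r/p}\phi(x_1)\cdots\phi(x_r)\dd x_1\wedge\dots\wedge\mathrm{d}x_r .
$$
For the probability measure $|\omega|^p\dd\mua$ the coordinates are
independent and identically distributed. We have
$$
|\delta^*\omega|^2=\frac{|\omega|^2}m\sum_iY(x_i),\qquad
\BL\omega=\frac\omega m\sum_iZ(x_i),
$$
where $Y=m\,(\delta_1^*\phi/\phi)^2$ and
$Z=m\,\delta_1\delta_1^*\phi/\phi$. By \eqref{test} and the choice of $L$,
$|\BE Z|\le C/L$. On the other hand
$$
\frac{\delta_1^*\phi}\phi=-\frac1{\sqrt x}
\Big(\frac12+\frac\nu q+\frac{4\zeta'}{L\zeta}-x\Big),\qquad
\frac12+\frac\nu q\ge\frac{2-p}2>0,
$$
so $\BE Y\ge cL$ for large $L$. Finally $Y+|Z|\le Cm\,x^{-1}\zeta^{-2}$,
which gives $\BE(Y^2+Z^2)\le C\e^{2L}$.

Since $r\ge\e^{4L}$, both sums have standard deviation at most
$Cr\e^{-L}$. By Chebyshev's inequality, $\sum_iY(x_i)\ge crL$ with
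probability at least $1/2$. Therefore
$$
\|\omega\|_p=1,\qquad\|\delta^*\omega\|_p\ge c\,(rL/m)^{1/2},\qquad
\|\BL\omega\|_p\le C\,r/(mL).
$$
By Proposition \ref{p:contr},
$\|\omega-\BT_t\omega\|_p\le\min\{2,t\|\BL\omega\|_p\}$. Integrating
against $t^{-3/2}\dd t$ we get
$\|\BL^{1/2}\omega\|_p\le C\|\BL\omega\|_p^{1/2}$. Thus
$$
K_p(r,\nu)\ge\frac{\|\delta^*\omega\|_p}{\|\BL^{1/2}\omega\|_p}
\ge cL\ge c\kappa .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
To see that $\Theta_p(\nu)>1$ we may suppose that $p<2$. Since
$-q/2<\nu<-p/2$, the right hand side of \eqref{test} is negative for large
$L$. Then $\int\phi^{p-1}\tilde T_t^\nu\phi\dd\mu_\nu>\|\phi\|_p^p$ for
small $t$. So $\tilde T_t^\nu$ is not a contraction on $L^p$.

Theorem \ref{t:all} gives $\limsup_r K_p(r,\nu)^{1/r}\le\Theta_p(\nu)$.
For the converse, let $\omega$ be a polynomial $r$-form on $\rdp$, and
consider $\omega'=(\nu+1-x_{d+1})\,\omega$ on $\BR_+^{d+1}$. The part of
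$\cR\omega'$ that contains $\mathrm{d}x_{d+1}$ is
$-\sqrt{x_{d+1}}\dd x_{d+1}\wedge(1+\BL)^{-1/2}\omega$. Hence, on
$r$-forms in any dimension,
\begin{equation}\label{resolvent}
\Big\|\int_0^\infty\e^{-t}\,\BT_t\,\frac{\mathrm{d}t}{\sqrt{\pi t}}
\Big\|_{p-p}=\|(1+\BL)^{-1/2}\|_{p-p}\le CK_p(r,\nu).
\end{equation}

Let $1\le\theta<\Theta_p(\nu)$. By Definition \ref{d:theta} and
positivity, there are $t_0>0$ and pairs $(f_0,f_1)$, $(g_0,g_1)$ of
bounded nonnegative functions, in the unit balls of $L^p(\mu_\nu;\BR^2)$
and $L^q(\mu_\nu;\BR^2)$, such that
$$
\ip{T^\nu_{t_0}f_0}{g_0}_\nu+\theta^{-1}\ip{\tilde T^\nu_{t_0}f_1}{g_1}_\nu>1 .
$$
The first term is at most one. By continuity there are $b\in(0,1]$ and an
interval around $t_0$ on which
$$
\ip{T^\nu_tf_0}{g_0}_\nu\ge1-b,\qquad
\ip{\tilde T^\nu_tf_1}{g_1}_\nu\ge\theta b .
$$
Let $d=\lfloor r/b\rfloor$ and
$$
\omega=\sum_{\#I=r}\ \prod_{i\in I}f_1(x_i)\prod_{i\notin I}f_0(x_i)\dd x_I .
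$$
Define $\eta$ in the same way from $g_0$ and $g_1$. Then
$|\omega|^2\le\prod_i(f_0^2+f_1^2)(x_i)$, so $\|\omega\|_p\le1$, and
likewise $\|\eta\|_q\le1$. We have $\ip{\BT_t\omega}\eta_\alpha\ge0$ for
all $t$. On the chosen interval
$$
\ip{\BT_t\omega}\eta_\alpha\ge\theta^r\binom drb^r(1-b)^{d-r}
\ge\frac{\theta^r}{d+1},
$$
because $r$ is a mode of the binomial distribution with parameters $d$ and
$b$. By \eqref{resolvent}, $K_p(r,\nu)\ge c(p,\nu,\theta)\,\theta^r/r$ for
all $r\ge1$. Let $r\to\infty$ and then $\theta\uparrow\Theta_p(\nu)$.
\end{proof}

\end{document}
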